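\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\title[Nonlinear elastic waves in optimal time]{An inverse boundary value problem for a nonlinear elastic wave equation in optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the inverse boundary value problem for the nonlinear elastic wave equation treated in \cite{UZ21}. We prove that measurements of duration $T$ determine the density and the five elastic moduli at all points within \textit{P}-wave travel time $T/2$ of the boundary, and at no other point. No geometric or nondegeneracy assumption is made. The proof uses \textit{S}-waves generated inside the body by interacting Gaussian beams, and unique continuation.
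\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary. The displacement $u$ of an elastic body occupying $\Omega$ satisfies
\begin{equation}\label{eq}
\begin{split}
&\rho\,\partial_t^2u-\dv S(x,\nabla u)=0\quad\text{in }(0,T)\times\Omega,\\
&u=f\quad\text{on }(0,T)\times\partial\Omega,\qquad u=\partial_tu=0\quad\text{at }t=0.
\end{split}
\end{equation}
The stress is $S=\partial_HW(x,H)$, where $W$ is smooth and, with $E=\frac12(H+H^T+H^TH)$,
\[
W=\frac\lambda2(\tr E)^2+\mu\tr E^2+\frac{\sA}3\tr E^3+\sB\tr E\tr E^2+\frac{\sC}3(\tr E)^3+O(|H|^4).
\]
The remainder is arbitrary and unknown. This is the model of \cite{dHUW,UZ21}, and it includes the purely quadratic stress of \cite{UZ26}. The six parameters $\lambda,\mu,\rho,\sA,\sB,\sC$ are smooth on $\overline\Omega$, with
\[
\rho>0,\qquad\mu>0,\qquad3\lambda+2\mu>0.
\]
We want to recover them from the \textit{displacement-to-traction map}
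\[
\Lambda:f\mapsto S(x,\nabla u)\nu|_{(0,T)\times\partial\Omega},
\]
where $\nu$ is the outer unit normal. It is defined for $f\in C_c^\infty((0,T)\times\partial\Omega)$ small in a suitable $C^k$ norm, by the standard well-posedness theory \cite{DH,dHUW}. Equality of two such maps always refers to small data.

The wave speeds are $c_P=\sqrt{(\lambda+2\mu)/\rho}$ and $c_S=\sqrt{\mu/\rho}<\frac{\sqrt3}2c_P$, and the associated metrics are $g_{P/S}=c_{P/S}^{-2}dx^2$. Let $d$ be the distance for $g_P$, and put
\[
\Omega_T=\{x\in\Omega:\ d(x,\partial\Omega)<T/2\}.
\]

The derivative $\Lambda^{lin}$ of $\Lambda$ at zero is the Dirichlet-to-Neumann map of linear elasticity. It determines the speeds if both metrics are simple \cite{Ra} or satisfy the foliation condition \cite{SUV}. Recently Diao, Dong, Durdiev and Zhou \cite{DDDZ} showed that it determines $\lambda,\mu,\rho$ without geometric conditions. They need $T$ to exceed twice the largest \textit{S}-wave travel time to the boundary in both media under comparison. The slow speed enters through boundary controllability, as in \cite{BL}.

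For the nonlinear equation, de Hoop, Uhlmann and Wang \cite{dHUW} recovered $\sA$ and $\sB$. Uhlmann and Zhai \cite{UZ21} recovered $\sC$ as well. They assumed that $\Lambda^{lin}$ determines $\lambda,\mu,\rho$, that $\partial\Omega$ is strictly convex for both metrics, that these have no conjugate points or satisfy the foliation condition, and that $T$ exceeds twice the length of every geodesic. They removed the first assumption in \cite{UZ24}. In \cite{UZ26} they treated non-trapping metrics with convex boundary, for the same $T$, provided that $\lambda+3\mu+\sA+2\sB\ne0$. There $\sC$ is obtained on the closure of $\{\nabla(\mu^2/\rho)\neq0\}$.

In all these results \textit{S}-waves have time to visit every point and return. Causality asks this only of \textit{P}-waves. Our main theorem says that causality is the only obstruction. Tildes refer to a second medium.

\begin{theorem}\label{main}
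Let $T>0$. If $\Lambda=\tilde\Lambda$, then $\tilde\Omega_T=\Omega_T$ and
\[
(\lambda,\mu,\rho,\sA,\sB,\sC)=(\tilde\lambda,\tilde\mu,\tilde\rho,\tilde{\sA},\tilde{\sB},\tilde{\sC})\quad\text{in }\overline{\Omega_T}.
\]
Conversely, if two media agree outside a compact subset of $\Omega\setminus\overline{\Omega_T}$, then $\Lambda=\tilde\Lambda$. In particular, $\Lambda$ determines the six parameters in $\overline\Omega$ if and only if
\[
T\ge2\max_{x\in\overline\Omega}d(x,\partial\Omega).
\]
\end{theorem}

\begin{remark}
Trapped rays, conjugate points and nonconvex boundaries are allowed. Unlike \cite{UZ21,UZ24,UZ26}, we use linearizations of order higher than two. We do not address partial data or stability.
\end{remark}

A point near the edge of $\Omega_T$ can be reached in time only by \textit{P}-waves which travel almost along a shortest path from the boundary. The proof rests on an alternative near that point. If two such waves can generate an \textit{S}-wave, possibly at a lower order, we steer it with further \textit{P}-waves and read the parameters from a four-wave interaction. If they cannot, \textit{P}-waves there obey an exact scalar equation, and the boundary control method \cite{Be,KKL} applies.

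Higher order linearization is due to Kurylev, Lassas and Uhlmann \cite{KLU}, and its combination with Gaussian beams follows \cite{FO,UZ21}. The leading three-wave coefficients go back to \cite{dHUW}. The idea of finding $\rho$ from interaction amplitudes is from \cite{UZ24}, and nonlinearity was used to find the speeds in \cite{UZ26}. The second case of our alternative is related to John's harmonic materials \cite{Jo}, and the limit in Section \ref{four} is modelled on the soft limits of scattering theory \cite{We}.

Section \ref{lin} contains the linearization, and Section \ref{beams} the beams and their interactions. In Section \ref{gen} we generate \textit{S}-waves in the interior. Theorem \ref{main} is proved in Section \ref{proof}.

\section{Higher order linearization of the displacement-to-traction map}\label{lin}

Let $W_k=D_H^kW(x,0)$, a symmetric $k$-linear form on matrices, and let $Lu=\rho\partial_t^2u-\dv W_2(\nabla u,\cdot)$. Solutions of the Dirichlet problem for $L$ propagate with speed at most $c_P$.

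Take $f=\sum_{j\in J}\epsilon_jf_j$. For $I\subset J$ let $u_I$ be the mixed derivative of $u$ in the $\epsilon_j$, $j\in I$, at $\epsilon=0$. Then $Lu_j=0$ with boundary value $f_j$. For $|I|\ge2$ the field $u_I$ has zero initial and boundary values, and
\[
Lu_I=\dv N_I,\qquad N_I=\sum W_{k+1}(\nabla u_{I_1},\dots,\nabla u_{I_k},\cdot),
\]
where the sum is over partitions of $I$ into $k\ge2$ blocks. Let $v$ be a backward wave, that is, $Lv=0$ and $v=0$ near $t=T$, with boundary value $g$. Integration by parts gives
\begin{equation}\label{F}
\mathcal F:=\int_0^T\!\!\int_{\partial\Omega}\partial_\epsilon^J\Lambda(f)|_{\epsilon=0}\cdot g=\int_0^T\!\!\int_\Omega N_J:\nabla v.
\end{equation}
By multilinearity we may use complex data.

For any $T>0$, $\Lambda^{lin}$ determines all derivatives of $\lambda,\mu,\rho$ on $\partial\Omega$ \cite{dHNZ}. We extend these functions smoothly to $\R^3$, constant near infinity. When $\Lambda=\tilde\Lambda$ we use the same extension for both media.

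We need a convenient form of $W_3$. Put
\[
a=\sA+3\mu,\qquad m=\lambda+3\mu+\sA+2\sB,\qquad\ell=2\sC-a.
\]
For a matrix $H$ let $\eps$ be its symmetric part, and define $w$ by $(H-H^T)y=w\times y$. Thus $w=\curl u$ for $H=\nabla u$, and $w=\xi\times b$ for $H=b\otimes\xi$. Since $\det H=\det\eps+\frac14w\cdot\eps w$, the cubic part of $W$ is
\[
\tfrac m2\tr\eps\,|\eps|^2+\tfrac\ell6(\tr\eps)^3+a\det H+\tfrac14\big((\lambda+\mu)\tr\eps\,|w|^2-(a+\mu)w\cdot\eps w\big).
\]
With $\mathcal D=D^3\det$, polarization gives
\begin{equation}\label{W3}
\begin{split}
W_3(H_1,H_2,H_3)={}&\ell\tr\eps_1\tr\eps_2\tr\eps_3+a\,\mathcal D(H_1,H_2,H_3)\\
&+\sum_{\rm cyclic}\Big[\tr\eps_1\Big(m\,\eps_2:\eps_3+\frac{\lambda+\mu}2w_2\cdot w_3\Big)-\frac{a+\mu}2w_2\cdot\eps_1w_3\Big].
\end{split}
\end{equation}
On gradients $\mathcal D$ is a divergence. For $H_j=b_j\otimes\xi_j$ it equals $\det(b_1,b_2,b_3)\det(\xi_1,\xi_2,\xi_3)$.

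Next put
\[
X=\frac{\nabla\mu}\rho,\qquad V=c_P^2\nabla\log\rho-2X,\qquad V'=\frac{c_S^2\nabla\log\rho-2X}{c_P^2-c_S^2}.
\]
A direct computation gives
\begin{equation}\label{split}
\rho^{-1}Lu=\partial_t^2u-\nabla(c_P^2\dv u+2X\cdot u)-V\dv u+2(DX)^Tu+\rho^{-1}\curl(\mu\curl u).
\end{equation}
We call the medium \textit{inert} in an open set if, throughout that set,
\[
m=0,\quad V=0,\quad\ell V'=0,\quad\nabla a=0,\quad DX\text{ is a multiple of the identity}.
\]
On a ball the last condition forces $X=\chi x+X_0$ with constant $\chi,X_0$, by equality of mixed partial derivatives.

\section{Gaussian beam solutions}\label{beams}

A \textit{P}- or \textit{S}-covector with direction $n\in S^2$ is $\zeta=(\tau,\xi)=\kappa(-c_{P/S},n)$, where $\kappa\in\R\setminus\{0\}$. We call $\tau$ its frequency. These are the nonzero covectors at which
\[
q(\zeta)=(\mu|\xi|^2-\rho\tau^2)\mathrm{Id}+(\lambda+\mu)\xi\otimes\xi
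\]
is singular. A ray is a null geodesic of $-dt^2+g_{P/S}$. A quantity is \textit{negligible} if it is $O(h^\infty)$, with all derivatives, as $h\to0$.

\subsection{Rays near a shortest path}\label{geom}
Fix $x_0\in\overline\Omega$ with $r=d(x_0,\partial\Omega)<T/2$. Let $\gamma$ be an inward normal unit speed $g_P$-geodesic with $\gamma(0)\in\partial\Omega$ and $\gamma(r)=x_0$. For small $\eta>0$ the closed ball of radius $2\eta$ about $\gamma(-2\eta)$ meets $\overline\Omega$ only at $\gamma(0)$. Put
\[
\psi=d(\cdot,\gamma(-\eta))-\eta,\qquad\psi'=d(\cdot,\gamma(-2\eta))-2\eta.
\]
Then $d(\cdot,\partial\Omega)\le\psi'\le\psi$ in $\overline\Omega$, and $\psi'=\psi$ only on $\gamma$. Moreover $\gamma$ minimizes on $[-2\eta,r]$, so $x_0$ is not a cut point of $\gamma(s)$ for $-\eta\le s<r$. Hence, for small $\eta'>0$, the segment $\gamma((0,r+3\eta'])$ lies in $\Omega_T$ and contains no cut point of $\gamma(-\eta)$. We may decrease $\eta'$ at will. If $r>0$, we take it so small that waves issued near $x_0$ do not reach $\partial\Omega$, and have a geometric optics parametrix, for a time $20\eta'$.

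Let $e$ be the Euclidean unit tangent of $\gamma$ at $x_0$. After $\eta'$, choose a small neighborhood $\mathcal N$ of $(T/2,x_0)$ and a small cap $\mathcal C\subset S^2$ about $e$. A \textit{P}-ray through a point of $\mathcal N$ is \textit{incoming} if its direction there lies in $\mathcal C$, and \textit{outgoing} if it lies in $-\mathcal C$. Incoming rays enter $\Omega$ transversally near time $T/2-r>0$. We follow them until time $T/2+2\eta'$. They are minimizing, so two of them meet at most once. Outgoing rays leave $\Omega$ near time $T/2+r<T$. A backward wave with data near such an exit point is supported in
\[
D=\{(t,x):\ t+\psi(x)<T/2+r+\eta'\}.
\]
Sources outside $D$ do not affect forward waves in $D$. Incoming rays leave $D$ before time $T/2+\eta'$. Since $c_S<\frac{\sqrt3}2c_P$, \textit{S}-rays issued from $\mathcal N$ leave it before time $T/2+10\eta'$. All statements about forward waves below refer to $D$.

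\subsection{Beams}
A Gaussian beam along a ray $\vartheta$ has the form
\begin{equation}\label{beam}
u=-\ii h\,e^{\ii\varphi/h}\mathbf a,\qquad\mathbf a\sim\sum_{k\ge0}h^k\mathbf a_k,
\end{equation}
with $\mathbf a$ supported near $\vartheta$ and $\Im\varphi\ge c\operatorname{dist}(\cdot,\vartheta)^2$. On $\vartheta$ we have $\varphi=0$, and $d\varphi=\zeta$ is a covector of the ray. The polarization $b=\mathbf a_0|_\vartheta$ is parallel to $\xi$ for \textit{P}-beams and orthogonal to $\xi$ for \textit{S}-beams. We call $H=b\otimes\xi$ the symbol.

By \cite[Section 3]{UZ21} and Borel summation, there are beams with $Lu$ negligible and with $\zeta,b$ prescribed at one point. The Taylor coefficients of $\varphi$ and $\mathbf a_k$ along $\vartheta$ are found from ordinary differential equations. The phase involves only the wave speed. For a \textit{P}-beam, $b$ is $\rho^{-1/2}$ times a quantity involving only $c_P$.

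We use the traces of incoming and outgoing beams as the data $f_j$ and $g$. The exact solutions equal the beams up to negligible errors, in $D$ for $u_j$ and in $\mathcal N$ for $v$. In a second medium with the same exterior, the same data produce a beam along the ray that agrees with $\vartheta$ outside $\Omega$. We call this ray the \textit{counterpart} of $\vartheta$.

We record some lower order information. Take the curl of \eqref{split}. The operator acting on $\curl u$ has principal part $\partial_t^2-c_S^2\Delta$, which is elliptic at \textit{P}-covectors. Thus the curl of a \textit{P}-beam has an amplitude of order $h$, and of order $h^2$ if $V\equiv0$. At a point where $\zeta=\kappa(-c_P,\omega)$ and $H=\omega\otimes\omega$, the leading terms are respectively
\begin{equation}\label{curl}
\frac{-\ii h\,\omega\times V}{(c_P^2-c_S^2)\kappa},\qquad\frac{2h^2\,\omega\times(DX)^T\omega}{(c_P^2-c_S^2)\kappa^2}.
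\end{equation}
The curl is negligible in an inert medium. Likewise, the divergence of \eqref{split} shows that a geometric optics \textit{S}-wave $v=-\ii he^{\ii\Theta/h}\mathbf b$ satisfies
\begin{equation}\label{div}
\dv v=-\ii h\,e^{\ii\Theta/h}(V'\cdot\mathbf b+O(h)).
\end{equation}
This amplitude vanishes to all orders where $\rho$ and $\mu$ are locally constant.

\subsection{Interaction of two beams}
Let $r>0$, and let $u,u'$ have the form \eqref{beam}, with rays meeting only at $p\in\mathcal N$. Let $\varphi$ be the sum of their phases and $\zeta=d\varphi(p)$. Then $\Im\varphi\ge c|\cdot-p|^2$. Put $N=W_3(\nabla u,\nabla u',\cdot)$, and let $U$ be the forward solution of $LU=\dv N$.

\begin{lemma}\label{inter}
\textup{(a)} If $q(\zeta)$ is invertible, then $U=-\ii he^{\ii\varphi/h}\mathbf a$ up to a negligible error, where $\mathbf a$ is supported near $p$ and $q(\zeta)\mathbf a_0(p)=-W_3(H,H',\cdot)\xi$.

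\textup{(b)} Let $\zeta$ be an \textit{S}-covector. Suppose that, for smooth families of \textit{S}-waves $v=-\ii he^{\ii\Theta/h}\mathbf b$ with real phase,
\[
\int N:\nabla v=h^k\int e^{\ii(\varphi+\Theta)/h}\mathbf g+O(h^\infty).
\]
Here $\mathbf g$ is a classical amplitude, and $\mathbf g_0(p)=G\cdot\mathbf b_0(p)$ with $G\perp\xi$ when $d\Theta(p)=-\zeta$. Then $U$ is negligible off the \textit{S}-ray issued from $(p,\zeta)$. Near each later point of that ray, $U$ is a power of $h$ times a function of the form \eqref{beam}. Its phase depends only on $\varphi$ and $c_S$, and its polarization is a nonzero multiple of the transport of $G$.
\end{lemma}

The hypothesis of (b) always holds with $k=0$ and $G\cdot b=-W_3(H,H',b\otimes\xi)$.

\begin{proof}
For (a), solve for the $\mathbf a_k$ successively by inverting $q(d\varphi)$ near $p$.

For (b), use Duhamel's formula and the geometric optics parametrix. For $(t,x)$ later than $p$, they express the components of $U(t,x)$ as superpositions over $\theta\in\R^3$ of integrals $\int N:\nabla v\,ds\,dy$. Here $v$ is a \textit{P}- or \textit{S}-wave with phase $\Theta(s-t,y,\theta)-x\cdot\theta$, and $\Theta(0,y,\theta)=y\cdot\theta$. The total phase has a real critical point in $(s,y,\theta)$ only for one \textit{S}-branch, and only when $(t,x)$ is on the stated ray.

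The imaginary part of its Hessian is $\Im\varphi''(p)>0$ in the $(s,y)$ block and zero elsewhere. The mixed block $\partial_{(s,y)}\partial_\theta\Theta$ has rank three. Hence the Hessian is invertible, and complex stationary phase \cite{MS}, \cite[Theorem 7.7.12]{Ho} gives the form of $U$ and its polarization. If a real variation of $(t,x)$ moves the critical $(s,y)$ by $Y\in\mathbb C^4$, the new phase has imaginary second derivative $\Im\varphi''(Y,\overline Y)$. By the rank condition, $Y=0$ only for variations along the ray.
\end{proof}

The same representation and nonstationary phase show that semiclassical wave front sets at nonzero frequency propagate along \textit{P}- and \textit{S}-rays. Finally, suppose that the phases of several beams crossing at $p$ add up to $\varphi$ with $d\varphi(p)=0$. Then
\begin{equation}\label{stat}
\int e^{\ii\varphi/h}\mathbf g=h^2(C\mathbf g_0(p)+o(1)),
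\end{equation}
where $C\ne0$ depends only on $\varphi''(p)$.

\section{Generation of \textit{S}-waves}\label{gen}

\subsection{Two \textit{P}-waves}
Let $\omega_1\ne\omega_2$. The sum of the \textit{P}-covectors $\kappa_j(-c_P,\omega_j)$ is an \textit{S}-covector when
\[
(c_P^2-c_S^2)(\kappa_1+\kappa_2)^2=-2c_S^2\kappa_1\kappa_2(1-\omega_1\cdot\omega_2).
\]
With $\kappa_1=1$ there is exactly one root $\kappa_2\in(-1,0)$, and we take this one.

\begin{lemma}\label{birth}
Suppose that the medium is not inert in an open set $O$. There are a nonempty open set $O'\subset O$ and $k\in\{0,1,2\}$ such that Lemma \ref{inter}\textup{(b)} applies, with this $k$, to such pairs of \textit{P}-beams meeting over $O'$. The vector $G$ is real up to a scalar factor. At every point of $O'$ it is nonzero for an open dense set of $(\omega_1,\omega_2)$.

If the beams meet over an open set where the medium is inert, the generated wave is negligible away from the meeting point.
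\end{lemma}

\begin{proof}
Normalize $H_j=\omega_j\otimes\omega_j$. In each case $G$ will be real analytic on the connected manifold $\{\omega_1\ne\omega_2\}$, so it suffices to prove $G\not\equiv0$.

If $m\not\equiv0$, take $O'=O\cap\{m\ne0\}$ and $k=0$. By \eqref{W3}, $G\cdot b=-m\,b\cdot(H_1+H_2)\xi$. Since $\kappa_1\neq\pm\kappa_2$, the vector $\xi$ is not an eigenvector of $H_1+H_2$ when $0<\omega_1\cdot\omega_2<1$.

Now let $m\equiv0$ in $O$. In $\int W_3(\nabla u_1,\nabla u_2,\nabla v)$ integrate the term $a\mathcal D$ by parts, moving the derivative from $v$ to $a$. By \eqref{curl} and \eqref{div}, every term then has an amplitude of order $h$. Up to the factor $-\ii$ we get
\[
G\cdot b=\ell V'\cdot b-\big((\omega_1\times\omega_2)\cdot b\big)\big((\omega_1\times\omega_2)\cdot\nabla a\big)+(\text{terms linear in }V).
\]
If $b$ is a unit vector in the plane of $\omega_1,\omega_2$, then $w_0=-\xi\times b$ is normal to that plane, and
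\[
G\cdot b=\ell V'\cdot b+\frac\rho2V\cdot(w_0\times Y),\qquad Y=\frac{\omega_1}{\kappa_1}+\frac{\omega_2}{\kappa_2}.
\]
Suppose $G\equiv0$ at some point. As $\omega_2\to\omega_1$ we have $\kappa_2\to-1$ and $\xi\to0$, so the last term tends to zero. Rotating the configurations, we find $\ell V'=0$. Since $w_0\times Y\ne0$, rotating a fixed configuration now gives $V=0$. Taking $b$ normal to the plane then gives $\nabla a=0$. So $k=1$ works wherever $(V,\ell V',\nabla a)\ne0$.

If this triple also vanishes in $O$, let $O'$ be the set where $DX$ is not scalar. There $V'=-2X/c_P^2$ is nonzero on a dense set, so $\ell=0$. Only the terms with curls remain, and $k=2$. For $b$ in the plane, $G\cdot b$ is a nonzero multiple of the normal component of $\sum_j\kappa_j^{-2}\omega_j\times(DX)^T\omega_j$. If $G\equiv0$, let $\omega_2\to\omega_1$ in all planes through $\omega_1$. We get $\omega_1\times(DX)^T\omega_1=0$ for all $\omega_1$, so $DX$ is scalar, a contradiction.

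In an inert medium all terms are negligible, because $\rho$ and $\mu$ are locally constant where $\ell\ne0$.
\end{proof}

\subsection{Steering an \textit{S}-wave}
Let the directions $n,n'$ make an angle $\theta$ with $-1<\cos\theta<2c_S^2/c_P^2-1$. Then $\kappa(-c_S,n)+\kappa'(-c_S,n')$ is a \textit{P}-covector for two reciprocal positive ratios $\kappa'/\kappa$. Let $\omega$ be its direction. As $(n,n')\to(e,-e)$, the two values of $\omega$ tend to $e$ and $-e$. Define $M(n,n'):n^\perp\to n'^\perp$ by
\[
b'\cdot M(n,n')b=W_3(\omega\otimes\omega,b\otimes n,b'\otimes n').
\]
By \eqref{W3}, $M$ is diagonal with respect to the polarizations in the plane of $n,n'$ and normal to it. It is the same for both values of $\omega$, which are mirror images in the bisector of $n,n'$. Its in-plane entry is
\begin{equation}\label{SV}
\tfrac12(\lambda+\mu+m\cos2\theta).
\end{equation}
Since $\lambda+\mu>0$, this vanishes for only finitely many $\theta$.

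Given an \textit{S}-covector $\zeta$ with direction $n$ and any $\omega\in S^2$, exactly one $\kappa\ne0$ makes $\zeta+\kappa(-c_P,\omega)$ an \textit{S}-covector. This $\kappa$ is proportional to $c_P-c_Sn\cdot\omega$. Call the new direction $R_\omega n$. The map $R_\omega$ is an involution. The analytic map $\omega\mapsto R_\omega n$ covers an open set, so it has full rank almost everywhere. For $b\ne0$, \eqref{SV} gives $M(n,R_\omega n)b\ne0$ for almost every $\omega$. By Lemma \ref{inter}(b), an incoming \textit{P}-beam thus deflects part of an \textit{S}-beam into the direction $R_\omega n$.

A \textit{chain} is a finite family of incoming \textit{P}-beams of the following kind. The first two generate an \textit{S}-beam as in Lemma \ref{birth}, and each further one deflects the latest \textit{S}-beam. All meeting points, called vertices, lie in $\mathcal N$, and all polarizations are nonzero. The polarizations are real up to scalar factors. All covectors of a chain may be multiplied by a common nonzero real number.

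\begin{proposition}\label{probe}
Let $r>0$, and suppose that the medium is inert in no neighborhood of $x_0$. For a dense set of $x$ near $x_0$ there are a point $p=(t_p,x)\in\mathcal N$ and two chains $I_1,I_2$ with the following properties.
\begin{enumerate}
\item Their last \textit{S}-beams cross at $p$, with covectors $\zeta_1,\zeta_2$ and symbols $H_1,H_2$. The covector $\zeta_0=-\zeta_1-\zeta_2$ is that of an outgoing \textit{P}-beam, with symbol $H_0$, and $A_3:=W_3(H_0,H_1,H_2)\ne0$.
\item The \textit{P}- and \textit{S}-rays of the chains meet only as prescribed, at the vertices and at $p$.
\item No nonempty subfamily of $I_1\cup I_2$ has total frequency zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal R$ be the set of $(p,n)\in\mathcal N\times S^2$ such that the last \textit{S}-ray of some chain passes through $p$, after its last vertex, with direction $n$. This set is open, and the polarization can locally be chosen continuously. Indeed, one can trace the chain backwards from a nearby $(p,n)$, keep the durations and deflecting directions, and adjust the first pair slightly.

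The closure $\overline{\mathcal R}$ is invariant under the forward \textit{S}-flow in $\mathcal N$ and under all $R_\omega$, $\omega\in\mathcal C$. These involutions generate a transitive group on $S^2$. To see this, note that $R_{\omega'}R_\omega n$ covers a neighborhood of $n$ as $\omega$ varies near a generic $\omega'$, so every orbit is open. By Lemma \ref{birth}, $\overline{\mathcal R}$ therefore contains all directions over points $(T/2,x_1)$ with $x_1$ arbitrarily close to $x_0$. Following short \textit{S}-rays, it contains all directions over their \textit{S}-future in $\mathcal N$. So for a dense set of $x$ near $x_0$ there is $(p,n)\in\mathcal R$ over $x$ with $n$ close to $e$. This gives $I_1$, with a real polarization $b$.

Choose $n'$ near $-e$ with $M(n,n')b\ne0$. Go back a short way from $p$, along the \textit{S}-ray with direction $n'$, to a point $p'$. Some chain reaches $(p',n)$ with polarization close to $b$. Deflect it at $p'$ towards $p$, using the value of $\omega$ near $e$. This gives $I_2$. Rescale it so that $\zeta_1+\zeta_2$ is a \textit{P}-covector with direction near $-e$. Up to a nonzero factor, $A_3$ is close to $|M(n,n')b|^2$. This proves (1).

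We obtain (2) and (3) by a small perturbation that fixes $p,\zeta_1,\zeta_2$. Go backwards along each chain. At each vertex one \textit{P}-direction is free. It determines two new rays through the vertex, and the direction of each depends on it with full rank almost everywhere. The rays through a point that meet a given curve elsewhere have directions in a null set. So almost every choice avoids all rays chosen before. Each choice also fixes one new frequency, a nonconstant analytic function of the direction. The total frequency of a subfamily either involves one of these frequencies, and is then generically nonzero, or equals $\tau_1$, $\tau_2$ or $\tau_1+\tau_2$.
\end{proof}

Take $J=I_1\cup I_2$, and let $v$ be the outgoing beam. By (2), Lemma \ref{inter} and induction, $u_I$ with $I\subsetneq J$ is negligible unless $I$ is a single index or an initial part of a chain. Thus $N_J=W_3(\nabla u_{I_1},\nabla u_{I_2},\cdot)$ up to a negligible error. By \eqref{stat}, for some exponent $N_0$,
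\begin{equation}\label{F3}
\mathcal F=h^{N_0}(CA_3+o(1)),\qquad C\neq0.
\end{equation}

\subsection{A four-wave interaction}\label{four}
Write $\zeta_j=\kappa_j(-c_j,n_j)$, with $c_0=c_P$ and $c_1=c_2=c_S$. Multiply the covectors of $I_2$ by $1+\delta$, which amounts to rescaling $h$ in that chain. Add an incoming beam through $p$ with $\zeta_3=\kappa_3(-c_P,\omega)$ and $H_3=\omega\otimes\omega$. We require $-\zeta_1-(1+\delta)\zeta_2-\zeta_3$ to be a \textit{P}-covector, and take it as the new $\zeta_0$. This is a linear equation for $\kappa_3$. Its solution is nonzero for small $\delta\ne0$ and tends to zero with $\delta$. For almost every $\omega\in\mathcal C$ the new ray meets the rays of the chains only at $p$.

For $j=0,1,2$, one eigenvalue of $q(\zeta_j+\zeta_3)$ is
\begin{equation}\label{eig}
-2\rho\kappa_j\kappa_3c_j(c_P-c_jn_j\cdot\omega)+O(\kappa_3^2),
\end{equation}
and the other stays away from zero. So Lemma \ref{inter}(a) and \eqref{stat} give
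\begin{equation}\label{F4}
\mathcal F=h^{N_0}(C'A_4+o(1)),\qquad C'\ne0,
\end{equation}
where
\begin{gather*}
A_4=W_4(H_0,H_1,H_2,H_3)+W_3(H_{03},H_1,H_2)+W_3(H_0,H_{13},H_2)+W_3(H_0,H_1,H_{23}),\\
H_{j3}=-\big[q(\zeta_j+\zeta_3)^{-1}W_3(H_j,H_3,\cdot)(\xi_j+\xi_3)\big]\otimes(\xi_j+\xi_3).
\end{gather*}
The term with $H_{03}$ comes from $u_{I_1\cup I_2}$, and has been rewritten using the symmetry of $q$.

Put $\alpha=(\lambda+\mu+m)/2$ and $\beta=(a+\mu)/2$. For $b,b'\perp n$, formula \eqref{W3} gives
\begin{align*}
W_3(\omega\otimes\omega,b\otimes n,b'\otimes n)&=\alpha\,b\cdot b'-\beta\,(\omega\cdot(n\times b))(\omega\cdot(n\times b')),\\
W_3(\omega\otimes\omega,n\otimes n,n\otimes n)&=\ell+m+2m(n\cdot\omega)^2.
\end{align*}
Together with \eqref{eig}, this yields
\begin{equation}\label{soft}
\lim_{\delta\to0}\frac{\kappa_3A_4}{A_3}=\frac{\mathcal S(\omega)}{2\rho},
\end{equation}
where, with $y_j=n_j\cdot\omega$,
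\[
\mathcal S(\omega)=\sum_{j=1}^2\kappa_j\frac{\alpha-\frac\beta2(1-y_j^2)+Q_j(\omega)}{c_S(c_P-c_Sy_j)}+\kappa_0\frac{\ell+m+2my_0^2}{c_P^2(1-y_0)}.
\]
Here $Q_j$ is a trace-free quadratic form in the component of $\omega$ orthogonal to $n_j$. Indeed, write $H_j=b\otimes\xi_j$ and $A_3=b'\cdot b$ with $b'\perp n_j$. The form multiplying $\beta$ above then has trace $A_3$. Only the $Q_j$ depend on the polarizations.

\begin{lemma}\label{inj}
The linear map $(\alpha,\beta,m,\ell,Q_1,Q_2)\mapsto\mathcal S|_{\mathcal C}$ is injective.
\end{lemma}

\begin{proof}
If $\mathcal S=0$ on $\mathcal C$, then $\mathcal S=0$ on the complex quadric $\omega\cdot\omega=1$. The three denominators vanish on plane sections without common components, so each numerator vanishes on its own section. On $y_j=c_P/c_S$, the form $Q_j$ and the rest of the numerator belong to different Fourier modes under rotation about $n_j$. Hence
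\[
Q_j=0,\qquad\alpha=\tfrac\beta2(1-c_P^2/c_S^2),\qquad\ell=-3m.
\]
Cancelling the denominators and using $\zeta_0+\zeta_1+\zeta_2=0$, we obtain
\[
\mathcal S=\kappa_0\Big[\frac\beta{2c_S^2}\Big(y_0+\frac{c_P^2}{c_S^2}\Big)-\frac{2m}{c_P^2}(y_0+1)\Big].
\]
Since $c_P\ne c_S$, it follows that $\beta=m=0$, and then $\alpha=\ell=0$.
\end{proof}

Since $2\alpha-m=\lambda+\mu>0$, the function $\mathcal S$ never vanishes identically. Thus, for a fixed small $\delta\neq0$, the analytic function $A_4(\omega)$ is nonzero for almost every $\omega\in\mathcal C$.

\section{Proof of the main theorem}\label{proof}

Until Section \ref{opt} we assume $\Lambda=\tilde\Lambda$.

\subsection{Determination of the parameters where \textit{S}-waves are generated}

\begin{proposition}\label{active}
Let $O_1\subset\Omega_T$ be open. Suppose that each point of $O_1$ is joined to $\partial\Omega$ by a path which is shortest for both media and near which $c_P=\tilde c_P$. Then both media are inert in the open subset of $O_1$ where their six parameters do not all agree.
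\end{proposition}

\begin{proof}
Suppose that one medium, say the first, is not inert in that subset, and let $O'$ be given by Lemma \ref{birth}. We apply Proposition \ref{probe} with $x_0$ in various open subsets of $O'$. Each time we take $\eta'$ so small that the vertices, and the \textit{S}-rays while in $D$, lie over the chosen subset. The \textit{P}-rays are the same in both media.

Suppose that $c_S\ne\tilde c_S$ on an open subset. The \textit{P}-rays of the chains meet only at the two first vertices. In the second medium Lemma \ref{inter}(a) applies there, so no new ray is produced and $\tilde{\mathcal F}$ is negligible. This contradicts \eqref{F3}. Hence $c_S=\tilde c_S$ in $O'$. By the last part of Lemma \ref{birth}, the same contradiction arises if the second medium is inert in $O'$. After shrinking $O'$, the first part of that lemma therefore applies to both media.

The two media now have the same rays and phases. Every nonvanishing condition in the proof of Proposition \ref{probe} is generic, so we can impose it on both at once. Comparing \eqref{F3} and \eqref{F4}, we get $N_0=\tilde N_0$, $A_3=\tilde A_3$ and $A_4=\tilde A_4$. The added beam has $\tilde H_3=(\rho/\tilde\rho)^{1/2}H_3$. So \eqref{soft} gives $\rho^{-3/2}\mathcal S=\tilde\rho^{-3/2}\tilde{\mathcal S}$. By Lemma \ref{inj}, the numbers $\rho^{-3/2}(\alpha,\beta,m,\ell)$ agree at $x$. Since
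\[
\rho^{-3/2}(2\alpha-m)=\rho^{-1/2}(c_P^2-c_S^2),
\]
we get $\rho=\tilde\rho$ at $x$. Then all six parameters agree at $x\in O'$, a contradiction.
\end{proof}

\subsection{Determination of $c_P$}\label{cP}
Let $K$ be the closure of the set where $(\lambda,\mu,\rho)\ne(\tilde\lambda,\tilde\mu,\tilde\rho)$. Suppose that $r=d(K,\partial\Omega)<T/2$, and let $x_0\in K$ realize this distance. The number $r$ and the segment $\gamma([-2\eta,r])$ are the same for both media, and Section \ref{geom} applies to both. The linear coefficients agree in $\{\psi'<r\}\supset\{\psi<r\}$. In this subsection we prove that $c_P=\tilde c_P$ near $x_0$.

\begin{lemma}\label{iso}
Let $\Sigma$ be a small surface transversal to $\gamma$ at $z_0\in\gamma([-\eta,r))$. There is a neighborhood $O$ of $x_0$ with the following property. Suppose that for a dense set of $(x,z)\in\R^3\times\Sigma$ near $(x_0,z_0)$ there is $x'\in O$ such that $\tilde d(x',\cdot)-d(x,\cdot)$ is constant on $\Sigma$ near $z$. Then $c_P=\tilde c_P$ near $x_0$.
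\end{lemma}

\begin{proof}
In coordinates on $\Sigma$ put $\Psi(x,z)=(\partial_{z_1}d,\partial_{z_2}d,\partial_{z_1}^2d)(x,z)$. The unit covector $\xi(z)=d_xd(x,z)$ parametrizes an open part of the unit cosphere. So $\partial_1\xi,\partial_2\xi,\partial_1^2\xi$ are linearly independent, and $\Psi(\cdot,z)$ is a local diffeomorphism. The same holds for $\tilde\Psi$. Choose $O$ on which $\tilde\Psi(\cdot,z)$ is injective for $z$ near $z_0$.

If $x$ is near $x_0$ and $\psi(x)<r$, the geodesics from $z$ to $x$ stay in $\{\psi<r\}$, so $d(x,z)=\tilde d(x,z)$. Thus $\tilde\Psi(\Phi,z)=\Psi(x,z)$ defines a smooth map $\Phi(x,z)$ near $(x_0,z_0)$, equal to $x$ when $\psi(x)<r$. By hypothesis $\partial_z\Phi=0$ on a dense set, hence everywhere. Therefore
\[
\tilde d(\Phi(x),z)=d(x,z)+k(x)
\]
for a smooth function $k$. Differentiate in $x$. The unit cosphere of $\Phi^*\tilde g_P$ shares an open piece with the unit cosphere of $g_P$ translated by $dk$. Two such ellipsoids coincide, so $dk=0$ and $\Phi^*\tilde g_P=g_P$. Thus $\Phi$ is Euclidean conformal, and it is the identity on an open set. By Liouville's theorem it is the identity.
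\end{proof}

We distinguish three cases. In the first two we prove the following statement.
\begin{quote}
$(*)$ For a dense set of $x\in\Omega$ near $x_0$ there are $p=(t_p,x)\in\mathcal N$ and finitely many compact ray segments of the second medium, within $O(\eta')$ of $p$, such that the counterpart of almost every incoming ray through $p$ meets one of them.
\end{quote}

\textbf{Case 1: $r>0$ and one medium, say the first, is inert in no neighborhood of $x_0$.} Use the data of Section \ref{four} with a fixed small $\delta$. Then $\mathcal F$ is not negligible for almost every $\omega$. Incoming rays agree with their counterparts until time $T/2-\eta'$, so no interaction occurs earlier in the second medium.

For $|t-T/2|\le2\eta'$ and $I\subset I_1\cup I_2$, the semiclassical wave front set of $\tilde u_I$ lies in finitely many points and lifted ray segments. This follows by induction on $|I|$. Distinct rays are nowhere tangent in spacetime, so they meet finitely often. On a common segment the covectors add up to a covector of the same ray. The frequency of $\tilde u_I$ is the total frequency of $I$, which is nonzero by Proposition \ref{probe}(3). Each covector in the wave front set of a source emits at most one ray, and the boundary is not reached in this time.

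The segments do not depend on $\omega$, and we cover the isolated points by further segments. If the counterpart of the added ray missed them all, every product containing the added beam would be negligible in $D$. By induction $\tilde N_J$ and $\tilde{\mathcal F}$ would be negligible. This proves $(*)$.

\smallskip
\textbf{Case 2: $r=0$.} Now \textit{S}-beams can be sent from the boundary directly. Fix one through $p=(T/2,x)$, with direction $n$ near $e$ and polarization $b$. Add an incoming \textit{P}-beam through $p$ which deflects it into $n'=R_\omega n$, a direction near $-e$. Let $v$ be the backward \textit{S}-beam with the opposite covector and polarization $M(n,n')b$. By \eqref{stat}, $\mathcal F$ is not negligible for almost every $\omega$. So the counterparts of the two forward rays meet, which is $(*)$.

\smallskip
We now deduce the hypothesis of Lemma \ref{iso} from $(*)$. Take $z_0=\gamma(-\eta)$, and take $\eta'$ so small that the segments lie over $O$. Parametrize the incoming rays through $p$ by $z\in\Sigma$, and put $\Gamma(x',z)=\tilde d(x',z)-d(x,z)$. The counterpart of the ray from $z$ passes through $(t,x')$ exactly when
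\[
\Gamma(x',z)=t-t_p,\qquad d_z\Gamma(x',z)=0\quad\text{on }T_z\Sigma.
\]
The sets of $z$ for which it meets a given segment are closed and cover $\Sigma$, so the union of their interiors is dense. Consider one such interior, with segment $(t,y(t))$, and omit the at most one $z$ for which the meeting is tangential. The function $t-\tilde d(y(t),z)$ is nondecreasing in $t$, with positive derivative at the meeting time. So the first equation determines that time as a smooth function $t(z)$, and the second gives $dt(z)=0$. Thus $x'=y(t(z))$ and $\Gamma(x',z)$ are locally constant. For $x\notin\overline\Omega$, which occurs in Case 2, take $x'=x$. Lemma \ref{iso} settles Cases 1 and 2.

\smallskip
\textbf{Case 3: $r>0$ and both media are inert in a ball about $x_0$.} We use the following theorem of Eller, Isakov, Nakamura and Tataru \cite{EINT}. If the coefficients are smooth and independent of time, then $L$ has local unique continuation across every smooth hypersurface that is noncharacteristic for both $c_P$ and $c_S$. We apply it to surfaces moving at a speed between the two.

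\begin{lemma}\label{wedge}
Let $\epsilon>0$ be small, and let $U$ be a forward solution of the homogeneous Dirichlet problem with $LU$ supported in $[t_0,\infty)\times K$. Suppose that its traction vanishes for $t<T'$, where $T'>t_0+(1+\epsilon)r$. Then $U(t,x)=0$ whenever $\psi(x)<r$ and $t<t_0+(1+\epsilon)(r-\psi(x))$.
\end{lemma}

\begin{proof}
Extended by zero outside $\Omega$, the field $U$ solves $LU=0$ for $t<T'$ and $\psi<r$. By finite speed, $t\ge t_0+r-\psi'$ on its support. If the claim fails, $t+(1+\epsilon)(\psi-r)$ has a minimum less than $t_0$ on $\operatorname{supp}U\cap\{\psi\le r\}$. At a minimum point,
\[
0\le\psi-\psi'<\epsilon(r-\psi).
\]
Hence $\psi<r$, $t<T'$, and $x$ is close to $\gamma([0,r])$, where $\psi$ is smooth. The level surface through this point has speed $c_P/(1+\epsilon)\in(c_S,c_P)$, and $U$ vanishes on one side of it. This contradicts unique continuation.
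\end{proof}

Fix a small $\delta>0$, and let $B$ be the ball of radius $\delta'<\delta/2$ about $\gamma(r-\delta)$. Apply the lemma with $t_0=r$ to the difference of the two linear waves with the same boundary data. These waves agree on $B$ for $t<T':=r+(1+\epsilon)(\delta-\delta')$. By reciprocity, a source in $(0,\infty)\times B$ produces the same traction in both media for $t<T'$. Apply the lemma again, with $t_0=\delta-\delta'$ and with $\epsilon'=\epsilon\delta/(4r)$ in place of $\epsilon$. The waves produced by such a source agree on $B$ for
\[
t<2t_*:=(2+\epsilon')(\delta-\delta').
\]
We choose $\delta'$ so small that $t_*>\delta+\delta'$.

For small $\delta$ these waves remain in the inert ball until time $2t_*$. There \eqref{split} gives
\[
L\nabla\phi=\rho\nabla\Box\phi,\qquad\Box\phi=\partial_t^2\phi-\frac{c_P^2}\rho\dv(\rho\nabla\phi)+2\chi\phi.
\]
Let $\Box\phi=\tilde\Box\tilde\phi=F$ with $F$ supported in $(0,\infty)\times B$. Then $\nabla\phi=\nabla\tilde\phi$ on $(0,2t_*)\times B$. There the difference $\phi-\tilde\phi$ depends only on $t$ and solves $(\partial_t^2+2\chi)(\phi-\tilde\phi)=0$, so it vanishes.

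We can now use the scalar boundary control method \cite{Be,KKL}. By the Blagoveshchenskii identity, the inner products of the states $\phi(t_*)$ in $L^2(\rho c_P^{-2}dx)$ are the same in both media. Let $z\in B$ and $s\le t_*$, and let $B(z,s)$ denote the metric ball. By Tataru's theorem \cite{Ta}, for small $s'$ the sources in $(t_*-s+s',t_*)\times B(z,s')$ produce a dense subspace of $L^2(B(z,s))$. Hence $\phi(t_*)\mapsto\tilde\phi(t_*)$ extends to a unitary map taking each $L^2(B(z,s))$ onto $L^2(\tilde B(z,s))$.

This map conjugates multiplication by $\min(d(\cdot,z),t_*)$ to multiplication by $\min(\tilde d(\cdot,z),t_*)$. So any finitely many of these operators have the same joint spectrum in both media. By compactness, for each $x$ near $x_0$ there is $x'$ with $\tilde d(x',z)=d(x,z)$ for all $z\in B$. As $x\to x_0$, any limit of $x'$ has the same $\tilde d$-distances to the points of $B$ as $x_0$, and so equals $x_0$. Lemma \ref{iso} with $z_0=\gamma(r-\delta)$ settles Case 3.

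\subsection{Determination of $\lambda$, $\mu$ and $\rho$}
We now know that $c_P=\tilde c_P$ near $x_0$. For either medium, a shortest path from $\partial\Omega$ to a point close to $x_0$ stays in the union of $\{d(\cdot,\partial\Omega)\le r\}$ and a small neighborhood of $x_0$. So Proposition \ref{active} applies to $\Omega\cap B_0$ for a small ball $B_0$ about $x_0$.

Both media are therefore inert in the open subset of $B_0$ where the linear coefficients differ. In that set $V=\tilde V$, and $D(X-\tilde X)$ is scalar. The same holds in the interior of its complement, and so in all of $B_0$ by continuity. Thus $X-\tilde X$ is affine. It vanishes in $B_0\cap\{\psi<r\}$, so $X=\tilde X$ in $B_0$. Now $V=\tilde V$ gives $\nabla\log\rho=\nabla\log\tilde\rho$. Hence $\rho=\tilde\rho$ in $B_0$, then $\mu=\tilde\mu$, and finally $\lambda=\tilde\lambda$.

This contradicts $x_0\in K$. We conclude that the linear coefficients agree in $\Omega_T$, and that $\tilde\Omega_T=\Omega_T$.

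\subsection{Determination of $\sA$ and $\sB$}
Proposition \ref{active} now applies to all of $\Omega_T$. As above, it gives $m=\tilde m$ and $\nabla a=\nabla\tilde a$ there. Near $\partial\Omega$, use the three beams of Case 2 with $\omega\neq n$ and with both \textit{S}-polarizations normal to the plane of the directions. By \eqref{stat} and \eqref{W3},
\[
(a-\tilde a)(\omega\cdot w)(\omega\cdot w')=0,
\]
where $w=n\times b$ and $w'=n'\times b'$. The last two factors are nonzero, so $a=\tilde a$ near $\partial\Omega$. Every point of $\Omega_T$ is joined to the boundary within $\Omega_T$, so $a=\tilde a$ throughout. This determines $\sA$ and $\sB$.

\subsection{Determination of $\sC$}
Forward and backward waves overlap only where $d(x,\partial\Omega)<t<T-d(x,\partial\Omega)$. In this set the linear waves are the same in both media. So \eqref{F} with $|J|=2$ gives
\[
\int_0^T\!\!\int_\Omega(\sC-\tilde{\sC})\dv u_1\dv u_2\dv v=0.
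\]
Take any $x_0\in\Omega_T$, with $r,\gamma,\psi$ as in Section \ref{geom}, and put $\Delta(s)=(\sC-\tilde{\sC})(\gamma(s))$. Let $u_1$ be a \textit{P}-beam along $\vartheta(s)=(T/2-r+s,\gamma(s))$, and let $u_2=\overline{u_1}$. Multiply by $h^{-3/2}$ and let $h\to0$. For every smooth backward wave supported in $D$ we get
\begin{equation}\label{ray}
\int_{s>0}\Delta(s)k(s)\dv v(\vartheta(s))\,ds=0,
\end{equation}
with a fixed smooth weight $k>0$.

For $\sigma\le T/2+r$ consider the progressing \textit{P}-wave
\[
\sum_{j=0}^Nv_j(x)(\sigma-t-\psi(x))_+^j.
\]
Its amplitudes solve the usual transport equations in a narrow bundle of geodesics about $\gamma$, and $v_0$ is a nonzero multiple of $\nabla\psi$ on $\gamma$. Cut it off in $\{\psi>r+\eta'\}$, and correct it to an exact backward wave $v_\sigma$ with the same trace. By finite speed, $v_\sigma$ is supported in $\{t+\psi\le\sigma\}$. The cutoff only affects $\{t-\psi\le\sigma-2r-2\eta'\}$, which does not meet $\vartheta$. For large $N$ the correction is therefore $C^1$ near $\vartheta$. There $\dv v_\sigma$ is a nonvanishing multiple of the Dirac mass on $\{t+\psi=\sigma\}$ plus a bounded function.

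Insert smooth averages of $v_\sigma$ over $\sigma$ into \eqref{ray}. Since $t+\psi=T/2-r+2s$ on $\vartheta$, we obtain
\[
|\Delta(s)|\le C\int_0^s|\Delta(s')|\,ds',\qquad0\le s\le r.
\]
Gronwall's inequality gives $\sC(x_0)=\tilde{\sC}(x_0)$. By continuity, the six parameters agree in $\overline{\Omega_T}$.

\subsection{Optimality of the time}\label{opt}
We have $\overline{\Omega_T}=\{x\in\overline\Omega:d(x,\partial\Omega)\le T/2\}$. Let two media agree outside a compact set $K\subset\Omega$ with $d(K,\partial\Omega)>(1+\delta)T/2$ for some $\delta>0$. This distance is the same for both.

A small solution of \eqref{eq}, or the difference of two, solves a linear symmetric system with coefficients close to those of $L$. Up to first order terms, the spatial part of $L$ has the pointwise positive energy $\mu|\nabla u|^2+(\lambda+\mu)(\dv u)^2$. For small data the local energy estimate therefore bounds the propagation speed by $(1+\delta)c_P$.

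Hence $u$ and $\tilde u$ vanish near $K$ for $t\le T/2$. The equation for $u-\tilde u$ then has its source in $[T/2,T]\times K$, so $u-\tilde u$ vanishes near $\partial\Omega$ for $t\le T$. Thus $\Lambda=\tilde\Lambda$, and Theorem \ref{main} is proved. \qed

\end{document}
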